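\documentclass[12pt]{amsart}
\usepackage{amssymb, enumitem}
\allowdisplaybreaks

\newcommand\br{\mathbb{R}}
\newcommand\g{\mathfrak g}
\newcommand\f{\mathfrak f}
\newcommand\su{\mathfrak{su}}
\newcommand\SU{\mathrm{SU}}
\newcommand\one{\mathbf{1}}
\newcommand\diag{\operatorname{diag}}
\newcommand\dg{\operatorname{dg}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Span{\operatorname{Span}}
\newcommand\<{\langle}
\renewcommand\>{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title[Invariant metrics of nonnegative curvature]{On invariant metrics of nonnegative curvature on Ledger--Obata spaces and on products of three-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the left-invariant metrics of nonnegative sectional curvature on $\SU(2)^n$ for all $n$, and the invariant metrics of nonnegative sectional curvature on all Ledger--Obata spaces $F^m/\diag(F)$. In both cases the inverse of the metric is built from Loewner matrices and their limits, and the remaining condition is the semidefiniteness of explicit quadratic forms. On a Ledger--Obata space the answer does not depend on $F$ and is a set of dimension $3m-6$ when $m\ge3$. Iterated Cheeger deformations along diagonal subgroups give only $2m-3$ parameters.
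\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $G$ be a compact, connected Lie group and let $\<\cdot,\cdot\>$ be a bi-invariant inner product on its Lie algebra $\g$. A left-invariant metric on $G$ is given by an inner product $\<\Psi^{-1}\cdot,\cdot\>$, where $\Psi$ is symmetric and positive definite. We call $\Psi$ the \emph{cometric}, and we call the metric \emph{nonnegatively curved} if its sectional curvature is nonnegative.

The problem of finding all nonnegatively curved left-invariant metrics on a compact Lie group was posed in \cite{BFSTW} and is Problem~4 in Ziller's survey \cite{Zi}. It is solved in \cite{BFSTW} for $\mathrm{SO}(3)$ and $\mathrm{U}(2)$, and Huizenga and Tapp \cite{HT} obtained a partial classification for $\mathrm{SO}(4)$. The examples listed in these papers come from Cheeger's method \cite{Ch} and from enlarging an abelian subalgebra \cite{GZ}. For the same question on homogeneous spaces see \cite{ST}. We solve the problem for all the groups $\SU(2)^n$, and its homogeneous version for all Ledger--Obata spaces. For a general compact group it remains open.

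\smallskip

Let $F$ be a connected, compact, simple Lie group with Lie algebra $\f$, and let $m=n+1$. The \emph{Ledger--Obata space} $F^m/\diag(F)$ can be identified with $F^n$. Its invariant metrics then become the left-invariant metrics with cometric $\Psi\otimes\mathrm{id}$ on $\br^n\otimes\f$, where $\Psi$ is a positive definite $n\times n$ matrix \cite[Section~2.3]{NN}.

For a real polynomial $\kappa$ put $\kappa[z,z']=\frac{\kappa(z)-\kappa(z')}{z-z'}$, so that $\kappa[z,z]=\kappa'(z)$. A \emph{Loewner matrix} \cite{Lo} is a matrix $(\kappa[z_a,z_b])_{a,b=1}^n$ with distinct real \emph{nodes} $z_1,\dots,z_n$. Its off-diagonal entries are the slopes of the lines joining $n$ points in the plane, and its diagonal is arbitrary. A limit of Loewner matrices is called a \emph{generalised Loewner matrix}.

To symmetric matrices $\Psi_1,\Psi_2,\Psi_3>0$ we attach quadratic forms $k_1,k_2,k_3$ on the space of $n\times n$ matrices by formula \eqref{eq:k} below. If all $\Psi_i$ equal $\Psi$, the forms coincide and are denoted $k$.

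\begin{theorem}\label{th:LO}
The invariant metric on $F^{n+1}/\diag(F)$ with matrix $\Psi$ is nonnegatively curved if and only if $\Psi$ is a generalised Loewner matrix and $k$ is positive semidefinite. For $\Psi=(\kappa[z_a,z_b])$ the second condition says that
\begin{equation}\label{eq:main}
-\tfrac12(\Delta\otimes\Delta)\frac{(\kappa(z)-\kappa(z'))^3}{z-z'}\ \ge\ \tfrac34\<D,\Psi^{-1}D\>,
\quad D_r=-\Delta\frac{(\kappa(z)-\kappa(z_r))^2}{z-z_r},
\end{equation}
for all functionals $\Delta\varphi=\sum_a(\zeta_a\varphi'(z_a)+h_a\varphi(z_a))$ with $\sum_a h_a=0$.
\end{theorem}

Thus \eqref{eq:main} is the semidefiniteness of one matrix of size $2n-1$.

\begin{corollary}\label{cor:dim}
The set of nonnegatively curved invariant metrics on $F^m/\diag(F)$ does not depend on $F$. For $m\ge3$ it has dimension $3m-6$.
\end{corollary}

For comparison, iterated Cheeger deformations along diagonal subgroups give the matrices $\sum_I w_I\one_I\one_I^t$, where $\one_I$ is the indicator vector of $I\subset\{1,\dots,n\}$ and any two of the sets $I$ are nested or disjoint. These depend on at most $2m-3$ parameters.

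\smallskip

We now drop the invariance under $\diag(F)$ and take $F=\SU(2)$. Identify $\su(2)$ with $(\br^3,\times)$. A cometric on $\br^n\otimes\br^3$ is called \emph{diagonal} if $\Psi(x\otimes e_i)=\Psi_ix\otimes e_i$ for some matrices $\Psi_i=(\Psi_i^{ab})$, $i=1,2,3$. For $\lambda\in\br^3$ put $\ell_i(z)=1+\lambda_iz$, and on the interval where all $\ell_i$ are positive put $\rho_i=(\ell_1\ell_2\ell_3/\ell_i)^{1/2}$. A \emph{Loewner triple} with parameter $\lambda$ is given by a polynomial $\kappa$ and distinct nodes in this interval:
\begin{equation}\label{eq:triple}
\Psi_i^{ab}=\rho_i(z_a)\,\rho_i(z_b)\,(\ell_i\kappa)[z_a,z_b],\qquad i=1,2,3.
\end{equation}
A \emph{generalised Loewner triple} is a limit of Loewner triples with fixed $\lambda$ whose nodes stay in a compact part of the interval. For $\lambda=0$ we recover the matrices above.

\begin{theorem}\label{th:SU2}
A left-invariant metric on $\SU(2)^n$ is nonnegatively curved if and only if, after an inner automorphism, its cometric is diagonal and there is a partition of $\{1,\dots,n\}$ with the following properties.
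\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:a} On each part $I$, the matrices $\Psi_1,\Psi_2,\Psi_3$ form a generalised Loewner triple with some parameter $\lambda^I$.
\item\label{it:b} If $a\in I$, $b\in J$ and $I\ne J$, then $\Psi_1^{ab}=\Psi_2^{ab}=0$, and $\Psi_3^{ab}=C_{IJ}$ depends only on $I$ and $J$. Moreover, $C_{IJ}=0$ unless $\lambda^I_1=\lambda^I_2$ and $\lambda^J_1=\lambda^J_2$.
\item\label{it:c} The forms $k_1,k_2,k_3$ are positive semidefinite.
\end{enumerate}
\end{theorem}

Under \eqref{it:a} and \eqref{it:b} each form $k_i$ has rank at most $2n-1$. For a Loewner triple it is given in closed form by Proposition~\ref{p:formula}, and for every $n$ condition \eqref{it:c} holds on a nonempty open set of the data $(\lambda,z,\kappa)$ (Example~\ref{ex:cauchy}).

Recall that a metric has \emph{strongly nonnegative curvature} \cite{BM} if its curvature operator becomes positive semidefinite after adding a $4$-form.

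\begin{corollary}\label{cor:strong}
All the nonnegatively curved metrics in Theorems~\ref{th:LO} and~\ref{th:SU2} have strongly nonnegative curvature.
\end{corollary}

The method comes from the study of geodesic orbit metrics by Nikolayevsky and Nikonorov \cite{NN}. As they do, we replace the Lie bracket by the coordinatewise product on $\br^n$ and obtain equations by testing on a subalgebra $\su(2)$. Their super-adapted systems turn out to be the eigenbases of Loewner matrices with zero row sums, and we use them to control the limits. From \cite{HT} we take the rigidity principle \eqref{eq:rigid} and the use of an extreme eigenvalue.

The Hamiltonians that appear are known in mechanics, although we make no use of their integrability. Loewner matrices give Gaudin's Hamiltonians \cite{Ga}, of which anisotropic versions were studied by Skrypnyk \cite{Sk}. For $n=2$, formula \eqref{eq:triple} gives the Steklov top (see \cite[Appendix~1]{MS}), so the list is longer than the one conjectured in \cite{HT}. Two factors are only the first step here: the Loewner structure comes from conditions on three and four factors.

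\smallskip

Section~\ref{s:pre} reduces the curvature to the forms $k_i$, and Section~\ref{s:loewner} computes them for Loewner triples. Theorem~\ref{th:LO} and Corollary~\ref{cor:dim} are proved in Section~\ref{s:LO}, and Theorem~\ref{th:SU2} and Corollary~\ref{cor:strong} in Section~\ref{s:SU2}.

\section{Preliminaries}
\label{s:pre}

\subsection{Curvature of a left-invariant metric}

For $x,y\in\g$, let $K(x,y)$ be the unnormalised sectional curvature of the pair $\Psi x,\Psi y$. Put $U=[\Psi x,y]$, $V=[x,\Psi y]$, $B=[\Psi x,\Psi y]$ and $D=B-\Psi(U+V)$. P\"uttmann's formula (\cite{Pu}, see also \cite[Section~4]{HT}) reads
\begin{equation}\label{eq:Put}
K=\tfrac14\<U-V,\Psi(U-V)\>-\<[\Psi x,x],\Psi[\Psi y,y]\>+\tfrac12\<U+V,B\>-\tfrac34\<B,\Psi^{-1}B\>.
\end{equation}
Equivalently, $K=\Theta-\frac34\<D,\Psi^{-1}D\>$, where
\begin{equation}\label{eq:Theta}
\Theta=-\<U+V,D\>-\<U,\Psi V\>-\<[\Psi x,x],\Psi[\Psi y,y]\>.
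\end{equation}
So for a nonnegatively curved metric,
\begin{equation}\label{eq:rigid}
\Theta\ge0,\qquad\text{and}\qquad\Theta=0\ \text{ implies }\ D=0.
\end{equation}

\subsection{Diagonal metrics on $\SU(2)^n$}

Let $\diamond$ be the coordinatewise product on $\br^n$, so that $[x\otimes u,y\otimes v]=(x\diamond y)\otimes[u,v]$. Let $\one=(1,\dots,1)^t$, and let $\dg$ denote the diagonal of a matrix, viewed as a vector. Every formula written with the indices $1,2,3$ is understood together with its cyclic permutations.

For an $n\times n$ matrix $\omega$ put
\begin{gather*}
U=\dg(\Psi_1\omega),\quad V=\dg(\omega\Psi_2),\quad B=\dg(\Psi_1\omega\Psi_2),\quad D=B-\Psi_3(U+V),\\
\sigma=\sum\nolimits_{r,s}\Psi_3^{rs}\bigl((\Psi_1\omega)_{rs}(\Psi_1\omega)_{sr}+(\omega\Psi_2)_{rs}(\omega\Psi_2)_{sr}-2(\Psi_1\omega\Psi_2)_{rs}\,\omega_{sr}\bigr),
\end{gather*}
and define
\begin{equation}\label{eq:k}
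k_3(\omega)=\tfrac12\sigma-\tfrac14\<U-V,\Psi_3(U-V)\>+\tfrac12\<U+V,B\>-\tfrac34\<B,\Psi_3^{-1}B\>.
\end{equation}
Then $k_3=\theta-\frac34\<D,\Psi_3^{-1}D\>$, where
\begin{equation}\label{eq:theta}
\theta(\omega)=\tfrac12\sigma+\tfrac12\<U,\Psi_3U\>+\tfrac12\<V,\Psi_3V\>+2\<U,\Psi_3V\>-\<U+V,B\>.
\end{equation}
Both $\theta$ and $D$ are polynomial in the $\Psi_i$, so they are defined for all symmetric $\Psi_i$.

\begin{lemma}\label{l:diag}
For a diagonal cometric and $x=\sum x_i\otimes e_i$, $y=\sum y_i\otimes e_i$, we have $K(x,y)=\sum_ik_i(\omega_i)$, where $\omega_3=x_1y_2^t-y_1x_2^t$. Hence the metric is nonnegatively curved if and only if each $k_i$ is nonnegative on the matrices of rank at most $2$.
\end{lemma}

\begin{proof}
Put $L(p,q)=\Psi_1p\diamond q-p\diamond\Psi_2q$. The $e_3$-components of the vectors $B$ and $U+V$ in \eqref{eq:Put} are $B(\omega_3)$ and $(U+V)(\omega_3)$. Those of $U-V$, $[\Psi x,x]$ and $[\Psi y,y]$ are $L(x_1,y_2)+L(y_1,x_2)$, $L(x_1,x_2)$ and $L(y_1,y_2)$. On the other hand, $(U-V)(\omega_3)=L(x_1,y_2)-L(y_1,x_2)$ and, in the inner product given by $\Psi_3$,
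\[
\sigma(\omega_3)=|L(x_1,y_2)|^2+|L(y_1,x_2)|^2-2\<L(x_1,x_2),L(y_1,y_2)\>.
\]
So the $e_3$-components contribute $k_3(\omega_3)$ to \eqref{eq:Put}. For the last claim take $x_3=y_3=0$.
\end{proof}

\subsection{Ledger--Obata spaces}

Let $\{X_\alpha\}$ be an orthonormal basis for $\f$. For $x=(x_a)$ and $y=(y_a)$ in $\f^n$, define matrices $W_\alpha$ by $(W_\alpha)_{ab}=\<[x_a,y_b],X_\alpha\>$. We use the same letter for a quadratic form and its polarisation.

\begin{lemma}\label{l:LO}
For the cometric $\Psi\otimes\mathrm{id}$ we have $K(x,y)=\sum_\alpha k(W_\alpha,W_\alpha^t)$.
\end{lemma}

\begin{proof}
Apply the identity $\<[p,q],[r,s]\>=\<[p,r],[q,s]\>-\<[p,s],[q,r]\>$ to the second term of \eqref{eq:Put}. This gives $K=\sum_\alpha k'(W_\alpha)$ for a quadratic form $k'$ which does not depend on $\f$. For $\f=\su(2)$ and $x_3=y_3=0$, in the notation of Lemma~\ref{l:diag}, we get $k'(x_1y_2^t-x_2y_1^t)=k(x_1y_2^t-y_1x_2^t)$. The terms linear in each of the four vectors show that $k'(\omega,\eta)=k(\omega,\eta^t)$.
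\end{proof}

\section{Curvature of Loewner triples}
\label{s:loewner}

In this section, we show that the forms $k_i$ of a generalised Loewner triple have a large kernel. We write $\rho_i$ also for the matrix $\diag(\rho_i(z_1),\dots,\rho_i(z_n))$.

\begin{proposition}\label{p:formula}
For the triple \eqref{eq:triple} put $g=\ell_1\ell_2\kappa$, $f=\ell_1\ell_2\ell_3\kappa^2$ and
\begin{gather*}
H(z,z')=\frac{f(z)g(z)-3f(z)g(z')+3g(z)f(z')-f(z')g(z')}{z-z'},\\
\varphi_r(z)=\bigl(2\ell_3(z_r)\kappa(z_r)g-f\bigr)[z,z_r].
\end{gather*}
Given $\omega$, put $\Omega=\rho_1\omega\rho_2$ and $\Delta\varphi=\sum_{a,b}\Omega_{ab}\,\varphi[z_a,z_b]$. Then
\[
\theta(\omega)=-\tfrac12(\Delta\otimes\Delta)H,\qquad D_r(\omega)=\rho_3(z_r)\,\Delta\varphi_r.
\]
\end{proposition}

\begin{proof}
Write $z_{ab}=z_a-z_b$, $\kappa_a=\kappa(z_a)$, $a_i=\ell_i(z_a)$ and $L_i^{ab}=(a_i\kappa_a-b_i\kappa_b)/z_{ab}$. We use the relations $\rho_1\rho_2=\ell_3\rho_3$ and, as $\ell_i$ is affine,
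\begin{equation}\label{eq:aff}
a_iz_{bc}+b_iz_{ca}+c_iz_{ab}=0.
\end{equation}
The identities to be checked are polynomial in the nodes, so we may assume that the indices in them are distinct.

The coefficient of $\Omega_{ab}$ in $D_r/\rho_3(z_r)$ is $r_3L_1^{ar}L_2^{br}-b_2L_1^{ab}L_3^{br}-a_1L_2^{ab}L_3^{ar}$. By \eqref{eq:aff} it equals
\[
\frac{a_1a_2\kappa_a(2r_3\kappa_r-a_3\kappa_a)}{z_{ab}z_{ar}}+\frac{b_1b_2\kappa_b(2r_3\kappa_r-b_3\kappa_b)}{z_{ba}z_{br}}+\frac{r_1r_2r_3\kappa_r^2}{z_{ra}z_{rb}}=\varphi_r[z_a,z_b].
\]

By \eqref{eq:theta}, $2\theta=\sum\Omega_{ab}\Omega_{cd}\,S_{abcd}$, where
\begin{align*}
S_{abcd}={}&b_2d_2L_3^{bd}(L_1^{ab}L_1^{cd}+L_1^{ad}L_1^{bc})+a_1c_1L_3^{ac}(L_2^{ab}L_2^{cd}+L_2^{ad}L_2^{bc})\\
&+2b_2c_1L_1^{ab}L_3^{bc}L_2^{cd}+2a_1d_2L_2^{ab}L_3^{ad}L_1^{cd}\\
&-c_1d_2L_3^{cd}L_1^{ad}L_2^{bc}-a_1b_2L_3^{ab}L_1^{bc}L_2^{ad}\\
&-a_1a_3L_2^{ab}L_1^{ac}L_2^{ad}-b_2b_3L_1^{ab}L_1^{bc}L_2^{bd}\\
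&-c_1c_3L_1^{ac}L_2^{bc}L_2^{cd}-d_2d_3L_1^{ad}L_2^{bd}L_1^{cd}.
\end{align*}
With $H_{ac}=H(z_a,z_c)$, we have to show that
\[
S_{abcd}=-(H_{ac}-H_{ad}-H_{bc}+H_{bd})/(z_{ab}z_{cd}).
\]
Both sides are cubic forms in $\kappa_a,\kappa_b,\kappa_c,\kappa_d$. They are invariant under the permutation $(ac)(bd)$, and under $(ab)(cd)$ combined with the exchange of $\ell_1$ and $\ell_2$. So it suffices to compare three groups of monomials.

The coefficient of $\kappa_a^3$ on both sides is $-a_1^2a_2^2a_3/(z_{ab}z_{ac}z_{ad})$.

The coefficient of $\kappa_a^2$ on the left is $a_1a_2a_3/(z_{ab}z_{ac}z_{ad})$ times
\[
c_1(z_{ad}L_2^{cd}+z_{ab}L_2^{bc})+z_{ac}(2d_2L_1^{cd}-b_2L_1^{bc})+a_1b_2\kappa_b+a_2c_1\kappa_c+a_1d_2\kappa_d.
\]
By \eqref{eq:aff} this expression equals $3(c_1c_2\kappa_cz_{ad}-d_1d_2\kappa_dz_{ac})/z_{cd}$, which agrees with the right-hand side.

The monomial $\kappa_b\kappa_c\kappa_d$ does not occur on the right. Its coefficient on the left is $b_2c_1d_2$ times a sum of twelve terms, each containing one of $a_1,b_1,c_1,d_1$. Put $\mu=c_3/(z_{cb}z_{cd})$. By \eqref{eq:aff} with $i=3$, the four groups of terms add up to
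\[
\mu a_1\Bigl(\frac1{z_{ba}}+\frac1{z_{ca}}-\frac2{z_{da}}\Bigr),\qquad-\frac{\mu b_1}{z_{ba}},\qquad-\frac{\mu c_1}{z_{ca}},\qquad\frac{2\mu d_1}{z_{da}}.
\]
The total is $\mu(-\lambda_1-\lambda_1+2\lambda_1)=0$.
\end{proof}

As $\omega$ varies, $\Delta$ runs through all the functionals in Theorem~\ref{th:LO}. For $\lambda=0$, the inequality $k\ge0$ becomes \eqref{eq:main}.

When nodes collide, the functionals $\Delta$ have no obvious limit, and we describe them in another way. Following \cite[Section~4]{NN}, call an orthonormal basis $b^1,\dots,b^{n-1}$ for $\one^\perp$ \emph{super-adapted} if $b^i\diamond b^j\in\Span(b^i,b^j)$ for all $i\ne j$.

\begin{lemma}\label{l:kernel}
For a generalised Loewner triple there is a space $\mathcal N$ of $n\times n$ matrices, of codimension $2n-1$, such that
\begin{enumerate}[label=\emph{(\roman*)}]
\item $D$ vanishes on $\mathcal N$, and $\mathcal N$ lies in the kernel of $\theta$;
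\item every matrix is congruent modulo $\mathcal N$ to a matrix of rank at most $2$;
\item if $\lambda_1=\lambda_2$, then $\mathcal N$ contains the skew-symmetric matrices, and $\tr(\Psi_1\omega)=0$ for $\omega\in\mathcal N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the $(2n-1)$-dimensional space of Loewner matrices with given nodes. The function $\sum_a(z_a-t)^{-1}$ has $n-1$ real roots $t_j$. Let $b^j$ be the unit vector proportional to $((z_a-t_j)^{-1})_a$. By partial fractions these vectors form a super-adapted system, as in \cite[Example~1]{NN}. If $L=(\varphi[z_a,z_c])$ satisfies $L\one=0$ and $b_a=(z_a-t_j)^{-1}$, then
\[
(Lb)_a=\sum\nolimits_cL_{ac}(b_c-b_a)=\sum\nolimits_c(\varphi(z_a)-\varphi(z_c))b_ab_c=-b_a\sum\nolimits_c\varphi(z_c)b_c.
\]
So the $b^j$ are eigenvectors of $L$. Counting dimensions we get
\begin{equation}\label{eq:L}
\mathcal L=\{\text{diagonal matrices}\}\oplus\Span\bigl(b^j(b^j)^t\bigr).
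\end{equation}
The right-hand side has dimension $2n-1$ for any orthonormal basis of $\one^\perp$, so it depends continuously on the basis.

Take a sequence of Loewner triples converging to the given triple. Passing to a subsequence, we may assume that the vectors $b^j$ converge and that the matrices $\rho_i$ converge to invertible ones. Define $\mathcal L$ by \eqref{eq:L} for the limit system and put $\mathcal N=\{\omega\mid\rho_1\omega\rho_2\perp\mathcal L\}$. For a Loewner triple this condition means $\Delta=0$, so (i) follows from Proposition~\ref{p:formula} by continuity.

Let $s=\sum_jb^j$. By \eqref{eq:L}, no nonzero element of $\mathcal L$ annihilates both $\one$ and $s$. Hence $\mathcal L^\perp$ and the matrices $\one p^t+sq^t$, $p,q\in\br^n$, span all matrices, which gives (ii). If $\lambda_1=\lambda_2$, then $\mathcal N^\perp=\rho_1\mathcal L\rho_1$ consists of symmetric matrices and contains $\Psi_1$, which gives (iii).
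\end{proof}

The limits we will meet are of the following form.

\begin{lemma}\label{l:collide}
Let $\lambda$, $\kappa$ and nodes $z_a$ be given, where the nodes may coincide. Suppose that \eqref{eq:triple} holds whenever $z_a\ne z_b$, and that on the set of indices with a given node $z$ we have $\Psi_i=R+\lambda_i\rho_i(z)^2\kappa(z)\one\one^t$, where $R$ is a generalised Loewner matrix. Then $(\Psi_i)$ is a generalised Loewner triple.
\end{lemma}

\begin{proof}
We may assume that each $R$ is a Loewner matrix, written as $R^{ab}=(\ell_1\ell_2\ell_3)(z)\,\varphi[y_a,y_b]$. Move the node $z_a$ to $z_a+\varepsilon y_a$, and choose a polynomial $\kappa_\varepsilon$ with value $\kappa(z_a)+\varepsilon\varphi(y_a)$ and derivative $\varphi'(y_a)$ there. Since $(\ell_i\kappa_\varepsilon)[z,z']=\ell_i(z)\kappa_\varepsilon[z,z']+\lambda_i\kappa_\varepsilon(z')$, the resulting triples converge to $(\Psi_i)$ as $\varepsilon\to0$.
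\end{proof}

\begin{example}\label{ex:cauchy}
Let $\kappa_1,\dots,\kappa_n$ be distinct positive numbers, and put
\[
\Psi^{ab}=\frac1{\kappa_a+\kappa_b}\quad(a\ne b),\qquad\Psi^{aa}=t.
\]
This is the Loewner matrix with $z_a=\kappa_a^2$, $\kappa(z_a)=\kappa_a$ and $\kappa'(z_a)=t$. We have $H(z_a,z_b)=\kappa_a+\kappa_b-4\kappa_a\kappa_b/(\kappa_a+\kappa_b)$. At $(z_a,z_a)$ the function $H$ vanishes to second order, with mixed derivative $-2t^3$. Put $\xi=t\zeta$. Then $D=-t\xi+O(|\xi|+|h|)$ and $\Psi^{-1}=t^{-1}\mathrm{id}+O(t^{-2})$ as $t\to\infty$. Using $\sum h_a=0$ we obtain
\[
k=\frac t4|\xi|^2+2\sum_{a,b}\frac{\kappa_ah_a\,\kappa_bh_b}{\kappa_a+\kappa_b}+O\bigl(|\xi|^2+|\xi||h|+t^{-1}|h|^2\bigr).
\]
The Cauchy matrix $((\kappa_a+\kappa_b)^{-1})$ is positive definite, so $k$ is positive definite in $(\zeta,h)$ for large $t$. By Proposition~\ref{p:formula} and continuity, $k_1,k_2,k_3\ge0$ for all Loewner triples with nearby data $\lambda$, $z_a$, $\kappa(z_a)$, $\kappa'(z_a)$.
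\end{example}

\section{Nonnegatively curved Ledger--Obata spaces}
\label{s:LO}

The next proposition is the main step in the proof of Theorem~\ref{th:LO}. We allow the constants $\nu_i$ for use in Section~\ref{s:SU2}.

\begin{proposition}\label{p:slopes}
If the diagonal cometric $\Psi_i=R+\nu_i\one\one^t$ on $\SU(2)^n$ is nonnegatively curved, then $R$ is a generalised Loewner matrix.
\end{proposition}

\begin{proof}
A \emph{drawing} of a set of indices is a family of points $p_a=(z_a,\kappa_a)$, not necessarily distinct, such that $\kappa_a-\kappa_b=R^{ab}(z_a-z_b)$. Take a drawing of three indices, say $1,2,3$, and put
\[
\omega=z_{12}E_{12}+z_{23}E_{23}+z_{31}E_{13},
\]
where $E_{ab}$ are the matrix units. This matrix has rank at most $2$.

We claim that $\theta(\omega)=0$. This number involves only the upper left $3\times3$ blocks of the $\Psi_i$. If $z_1,z_2,z_3$ are distinct, the proof of Lemma~\ref{l:collide}, with $\lambda=\nu$, $z=0$ and $\kappa=1$, presents these blocks as limits of Loewner triples with nodes $\varepsilon z_a$. For these triples $\Omega=\omega$ gives $\Delta=0$, and $\rho_i\to\mathrm{id}$. So the claim follows from Proposition~\ref{p:formula}. If, say, $z_1=z_2\ne z_3$, we move $p_2$ by $\varepsilon(1,R^{12})$, change $R^{23}$ accordingly and let $\varepsilon\to0$. If all $z_a$ coincide, then $\omega=0$.

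By Lemma~\ref{l:diag}, $k_3(\omega)\ge0$, and therefore $D(\omega)=0$. Let $d>3$ and $R_a=R^{ad}$. As $\sum\omega_{ab}=\sum\omega_{ab}R^{ab}=0$, the constants $\nu_i$ cancel from $D_d$, and
\[
0=D_d=\sum\nolimits_{a<b}\omega_{ab}\bigl(R_aR_b-R^{ab}(R_a+R_b)\bigr).
\]
Up to sign, this is the determinant with rows $(1,R_a,\kappa_a-R_az_a)$, $a=1,2,3$. So the three lines through the points $p_a$ with slopes $R^{ad}$ have a common point in the projective plane.

We deduce by induction that every set of at least two indices has a nonconstant drawing. This is clear for two indices. Let a nonconstant drawing of a set $S$ be given, and let $d\notin S$. Any three of the lines through $p_a$ with slopes $R^{ad}$, $a\in S$, are concurrent, so all of them are. If they have a finite common point, we take it for $p_d$. Otherwise all the slopes have the same value $r$, and we draw $S$ at $(0,0)$ and $d$ at $(1,r)$.

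Finally, take a nonconstant drawing $(p_a)$ of all the indices. By induction on $n$, on each set of indices with the same point $p_a$, the off-diagonal entries of $R$ are approximated by the slopes of points $p'_a$ with distinct abscissas. For small $\varepsilon>0$ the points $p_a+\varepsilon p_a'$ have distinct abscissas, and their slopes approximate all the off-diagonal entries of $R$. The diagonal of a Loewner matrix is arbitrary, so the proof is complete.
\end{proof}

The equation $D_d=0$ is a form of the cubic relation between the six slopes determined by four points. For the variety of such slopes see Martin \cite{Ma}.

\begin{proof}[Proof of Theorem~\ref{th:LO}]
Suppose the metric is nonnegatively curved, and choose $\su(2)\subset\f$. The subalgebra $\br^n\otimes\su(2)$ is invariant under the cometric. By \eqref{eq:Put}, the diagonal cometric $\Psi_i=\Psi$ on $\SU(2)^n$ is then nonnegatively curved. By Proposition~\ref{p:slopes}, $\Psi$ is a generalised Loewner matrix. Since nodes can be rescaled, it is a generalised Loewner triple with $\lambda=0$. The form $k$ is nonnegative in rank at most $2$ by Lemma~\ref{l:diag}, and hence everywhere by Lemma~\ref{l:kernel}(i),\,(ii).

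Conversely, for a generalised Loewner matrix the kernel of $k$ contains the skew-symmetric matrices, by Lemma~\ref{l:kernel}(iii). So Lemma~\ref{l:LO} gives $K=\sum_\alpha k(\frac12(W_\alpha+W_\alpha^t))\ge0$. Formula \eqref{eq:main} follows from Proposition~\ref{p:formula}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
The conditions in Theorem~\ref{th:LO} do not involve $F$. The slopes determine $n\ge2$ points in general position up to translation and homothety. So the Loewner matrices form a semialgebraic set of dimension $(2n-3)+n=3m-6$, and so does their closure. By Example~\ref{ex:cauchy}, an open set of the data gives nonnegatively curved metrics.
\end{proof}

\section{Nonnegatively curved metrics on $\SU(2)^n$}
\label{s:SU2}

In this section, $\Psi$ is the cometric of a nonnegatively curved left-invariant metric on $\SU(2)^n$. Its $3\times3$ block $\Psi^{ab}$ maps the $b$-th summand to the $a$-th one. A \emph{frame} is a positively oriented orthonormal basis of a summand.

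\subsection{Two factors}

Fix $a\ne b$ and put $P=\Psi^{aa}$, $Q=\Psi^{bb}$, $M=\Psi^{ab}$. Take $x=u$ in the $a$-th summand and $y=v$ in the $b$-th one. Then $V=u\times Mv$, $U=M^tu\times v$, and by \eqref{eq:Theta}
\begin{align}
D_r&=\Psi^{ra}u\times\Psi^{rb}v-\Psi^{ra}V-\Psi^{rb}U,\qquad r=1,\dots,n,\label{eq:Dr}\\
\Theta&=\<V,PV-Pu\times Mv\>+\<U,QU-M^tu\times Qv\>\label{eq:Thuv}\\
&\qquad+\<V,MU\>-\<Pu\times u,M(Qv\times v)\>.\notag
\end{align}
Given a frame of the $a$-th summand, put $\pi^a_3=P_{11}-P_{22}$ and $\pi^a=(\pi^a_1,\pi^a_2,\pi^a_3)$.

\begin{lemma}\label{l:pair}
One of the following holds.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The rank of $M$ is at most $1$, and $D=0$ for all $u,v$.
\item There are frames in which $P$, $Q$ and $M=\diag(m_i)$ are diagonal and $m_i>0$. For any such frames there is $T=T^{ab}=\diag(T_i)$, with $T_i>0$ and $\det T=1$, such that $D=0$ whenever $v=Tu$, and
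\begin{equation}\label{eq:pair}
\pi^a_3=\frac{m_1T_2-m_2T_1}{T_3},\qquad\pi^b_3=\frac{T_3(m_1T_1-m_2T_2)}{T_1T_2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $MU=u\times M^\#v$, where $M^\#$ is the cofactor matrix. If $u$ runs through a frame and $S$ is symmetric, then
\[
\sum\nolimits_u\<u\times p,S(u\times q)\>=\tr S\,\<p,q\>-\<p,Sq\>.
\]
It follows that the terms of \eqref{eq:Thuv} containing $P$ cancel in the sum over $u$. Summing also over $v$ gives $6\det M$, so $\det M\ge0$. If $\det M=0$, then $\Theta$ and $D$ vanish identically, by \eqref{eq:rigid}. The equation $D_a=0$ then gives $M^\#v=0$ for $v\in\ker M$, so the rank of $M$ is not $2$. This is case (i).

Let $\det M>0$. Adding a scalar to $Q$ does not change \eqref{eq:Thuv}. Let $q$ be the largest eigenvalue of $Q$, and put
\[
w=Mv,\qquad A=(M^t)^{-1}(Q-q)M^{-1},\qquad\Gamma=\det M\,(MM^t)^{-1}.
\]
Then $A\le0$ is singular, $\Gamma>0$, and
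\begin{align*}
\Theta={}&\<u\times w,P(u\times w)-Pu\times w\>-\<Pu\times u,Aw\times\Gamma w\>\\
&+\<u\times w,u\times\Gamma w\>+\<u\times\Gamma w,A(u\times\Gamma w)-\Gamma(u\times Aw)\>.
\end{align*}
Choose a frame in which $A=\diag(A_i)$ and the restriction of the form $\Gamma$ to $\ker A$ is diagonal. Write $\Gamma_i=\Gamma_{ii}$ and $g_1=\Gamma_{23}$. Then $A_ig_i=0$ for all $i$. This is clear if $A$ has rank at most $1$. If $\ker A=\br e_1$, take $u=w=e_1$. Then $\Theta=\<\gamma,A\gamma\>$ with $\gamma=e_1\times\Gamma e_1\perp e_1$, so $\gamma=0$ and $g_2=g_3=0$.

Put $s_3=A_1\Gamma_2-A_2\Gamma_1$, so that $\sum\Gamma_is_i=0$. For $w=e_2$,
\[
\sum\nolimits_u\Theta=\Gamma_2(2+s_3-s_1)+g_1^2(A_1+2A_2)+g_3^2(A_3+2A_2).
\]
This sum is positive. Indeed, otherwise $D=0$ for the three vectors $u$, and then \eqref{eq:Theta} gives the sum $-2\Gamma_2<0$. Hence $s_1-s_3<2$, and with its cyclic permutations this gives $-4<s_3-s_2<2$. Therefore
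\[
t_1:=(s_2-1)(s_3+1)+4\ \ge\ 4-\tfrac14(s_3-s_2+2)^2>0.
\]
The number $\tau=t_2-t_1-s_3t_3=-s_1-s_2-s_3-s_1s_2s_3$ is cyclically invariant.

Put $N_i=1/t_i$ and $N=\diag(N_i)$, and average $\Theta$ over the eight pairs $u=(\pm1,\pm1,\pm1)$, $w=Nu$. Off-diagonal entries survive only in the products $P_{23}g_1$ and $g_1^2$. The first has coefficient $A_1N_1(N_2+N_3)$. The second has coefficient $2(A_2N_2^2+A_3N_3^2)$ plus a multiple of $A_1$. So the average equals
\begin{equation}\label{eq:average}
\Theta_1+\Theta_2+\Theta_3+2\sum\nolimits_{\mathrm{cyc}}g_1^2(A_2N_2^2+A_3N_3^2),
\end{equation}
where
\begin{align*}
\Theta_3={}&(N_2-N_1)(\pi^a_1N_1+\pi^a_2N_2)-\pi^a_3N_1N_2s_3\\
&+(\Gamma_2N_2-\Gamma_1N_1)(N_2-N_1-N_2s_1-N_1s_2).
\end{align*}
In $\sum\Theta_i$, each $\pi^a_i$ has coefficient $\tau\det N$, and $\sum\pi_i^a=0$. The last bracket in $\Theta_3$ equals $2\tau N_1N_2$. Thus
\[
\sum\Theta_i=2\tau\det N\sum\nolimits_{\mathrm{cyc}}\Gamma_3N_3(t_1-t_2)=-2\tau^2\det N\sum\Gamma_iN_i\le0.
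\]

As \eqref{eq:average} is nonnegative, $\sum\Theta_i=0$ and all $g_i$ vanish (for $A=0$ they vanish by the choice of the frame). Now $\Theta=0$ for $u=w=e_i$, so $D_a=Pe_i\times e_i=0$ and $P$ is diagonal. Since $A$ and $\Gamma$ are diagonal, the vectors $M^te_i$, normalised, form a frame in which $M$ and $Q$ are diagonal. Conversely, any frames as in (ii) can be used in the argument above.

Let $T$ be the positive multiple of $M^{-1}N$ with determinant $1$. For $w=Nu$ we now have $\Theta=\sum_{\mathrm{cyc}}\Theta_3u_1^2u_2^2$. So each $\Theta_i$ is nonnegative, hence zero, and $D=0$ whenever $v=Tu$. The equation $D_a=0$ reads $\pi_1^aN_1+\pi_2^aN_2=\Gamma_1N_1-\Gamma_2N_2$. Adding its cyclic permutations we get $\sum\pi^a_iN_i=0$, so $\pi^a_3N_3=\Gamma_2N_2-\Gamma_1N_1$. This is the first equation in \eqref{eq:pair}. The second follows from $D_b=0$ by exchanging $a$ with $b$ and $T$ with $T^{-1}$.
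\end{proof}

We record three consequences of \eqref{eq:pair}.
\begin{enumerate}[label=(\Alph*)]
\item If $T=\mathrm{id}$, then $\pi^a_3=\pi^b_3=m_1-m_2$.
\item If $T\ne\mathrm{id}$, then $\sum\pi^a_i=0$ says that $m_iT_i=\alpha+\beta T_i^2$ for some $\alpha,\beta\in\br$. We then have $\pi_3^a=\alpha(T_2^2-T_1^2)$ and $\pi^b_3=-\beta T_3^2(T_2^2-T_1^2)$.
\item If $\pi^a_3=\pi^b_3=0$, then $m_1=m_2$.
\end{enumerate}

\subsection{Three factors}

\begin{lemma}\label{l:three}
Let $a,b,c$ be distinct, and let $\Psi^{ab},\Psi^{ac},\Psi^{bc}$ be invertible. Then there are frames of the three summands in which all nine blocks are diagonal with positive entries, and $T^{ac}=T^{ab}T^{bc}$.
\end{lemma}

\begin{proof}
Take frames $e_i,f_i$ for the pair $(a,b)$ as in Lemma~\ref{l:pair}(ii). By \eqref{eq:Dr} with $r=c$ and $u=e_i$, the map $\iota_{ba}=(\Psi^{cb})^{-1}\Psi^{ca}$ sends $e_i$ to a multiple of $f_i$. Define $\iota_{ca}$ and $\iota_{cb}$ in the same way. The operator $\Psi^{ab}\iota_{ba}$ is diagonal, so it equals its transpose $\Psi^{ac}\iota_{ca}$. This means that $\iota_{cb}\iota_{ba}=\iota_{ca}$.

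Identify the three summands by these maps. The off-diagonal blocks then define one and the same nondegenerate symmetric bilinear form $J$. The three inner products and the three diagonal blocks define six more symmetric forms, any two of which are diagonal together with $J$ in some basis. So the six operators representing them relative to $J$ are diagonalisable and commute. Hence one basis is orthogonal for all seven forms.

This gives frames in which all blocks are diagonal, with $\Psi^{ab}$ and $\Psi^{ac}=\diag(y_i)$ positive, and $\Psi^{bc}=\diag(x_i)$, $x_1x_2x_3>0$. If we give the entries of $T^{bc}$ the signs of the $x_i$, equations \eqref{eq:pair} remain valid for the pair $(b,c)$. Put
\[
\xi_i=x_i/T_i^{bc}>0,\qquad\eta_i=y_i/T_i^{ac}>0,\qquad h_i=T_i^{ab}T_i^{bc}/T_i^{ac}.
\]
We have $h_1h_2h_3=1$ and must show that $h_i=1$.

With $T=T^{ab}$, the equation $D_c=0$ for $v=Tu$ and \eqref{eq:pair} give
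\[
y_1x_2T_2-y_2x_1T_1=x_3T_3\pi_3^a-y_3T_1T_2\pi_3^b/T_3.
\]
Express $\pi^a_3$ and $\pi^b_3$ by \eqref{eq:pair} for the pairs $(a,c)$ and $(b,c)$. They are nonzero multiples of $\eta_1-\eta_2$ and $\xi_1-\xi_2$, and we obtain
\begin{equation}\label{eq:E}
\eta_1\xi_2h_2-\eta_2\xi_1h_1=\xi_3h_3(\eta_1-\eta_2)-\eta_3(\xi_1-\xi_2)h_1h_2/h_3.
\end{equation}
Let $\delta$ be the cyclic sum of the left-hand side, and put $d_1=(h_3-h_2)\xi_1h_1$. Then \eqref{eq:E} becomes $d_1+d_2=\delta h_3/\eta_3$. If $\delta=0$, all $d_i$ vanish and we are done.

If one of $\pi^a,\pi^b,\pi^c$ is zero, we label the indices so that $\pi^a=0$. Then the $\eta_i$ are equal, and $\delta=0$. Otherwise, by (A) and (B), $\pi^b$ is a nonzero multiple of $(T^{ab})^2\pi^a$, and similarly for the other pairs. If some entry of $\pi^a$ vanishes, say $\pi_3^a=0$, then $\eta_1=\eta_2$ and $\xi_1=\xi_2$. So $h_1=h_2$ by \eqref{eq:E}, and $\delta=0$. If no entry vanishes, the $h_i^2$ are equal. It remains to exclude $h=(1,-1,-1)$. In that case
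\[
0=2d_1=-\delta(\eta_1^{-1}+\eta_2^{-1}+\eta_3^{-1}),
\]
so again $\delta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:SU2} and Corollary~\ref{cor:strong}}

\begin{proof}[Proof of Theorem~\ref{th:SU2}]
Sufficiency follows from Lemma~\ref{l:diag}. We prove necessity in four steps.

\emph{The partition.} Write $a\sim b$ if $\Psi^{ab}$ is invertible. Suppose that $a\not\sim b$ and $r\sim a$. By Lemma~\ref{l:pair}, $\Psi^{ab}=pq^t$ with $|q|=1$ and possibly $p=0$, and \eqref{eq:Dr} vanishes identically. For $u\perp p$ and $v\perp q$ we get $\Psi^{ra}u\times\Psi^{rb}v=0$, so $\Psi^{rb}v=0$. Thus $\Psi^{rb}=p'q^t$. In particular, $\sim$ is an equivalence relation, and we take its classes for the parts. Putting $v=q$ we also get
\begin{equation}\label{eq:axis}
\Psi^{ra}u\times p'=\Psi^{ra}(u\times p)\qquad\text{for all }u.
\end{equation}

\emph{Diagonal form.} By Lemmas~\ref{l:pair} and~\ref{l:three}, the orthogonal polar factors $O^{ab}$ of the blocks within a part lie in $\mathrm{SO}(3)$ and satisfy $O^{ab}O^{bc}=O^{ac}$. After an inner automorphism, all these blocks are symmetric and positive definite. Then the $\Psi^{aa}$ within a part commute, and by (C), $\Psi^{ab}$ is scalar on each joint eigenspace of $\Psi^{aa}$ and $\Psi^{bb}$. So one frame diagonalises all the blocks within the part.

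By \eqref{eq:axis}, the positive operator $\Psi^{ra}$ conjugates the skew-symmetric operator $u\mapsto u\times p$ to a skew-symmetric one. So its square, and hence the operator itself, commutes with $u\mapsto u\times p$, and $p'=p$. Thus for different parts $I,J$, the block $\Psi^{ab}$ with $a\in I$, $b\in J$ depends only on $I$ and $J$. If it is nonzero, we call $I$ and $J$ \emph{coupled}. The image of the block is then an axis of rotational symmetry for all the blocks within $I$.

Suppose that $I$ is coupled to two parts, with axes $p_1,p_2$. Take $a,b$ in these parts and $r\in I$. The first term of \eqref{eq:Dr} runs through the multiples of $p_1\times p_2$, while the others lie in $\Span(p_1,p_2)$. So $p_1\times p_2=0$. We can therefore choose the frame of each coupled part with $e_3$ on its axis. The cometric is now diagonal, the entries between different parts are as in \eqref{it:b}, and $\Psi_1=\Psi_2$ on the coupled parts.

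\emph{The structure of a part.} Restricting the cometric to a set of indices gives the quotient metric on the corresponding factors, which is nonnegatively curved by O'Neill's formula. Fix a part. By Lemma~\ref{l:three}, $T^{ab}=T^b(T^a)^{-1}$ for some positive diagonal matrices $T^a$ of determinant $1$. On a set of indices with the same $T^a$, (A) gives $\Psi_i=R+\nu_i\one\one^t$, for any constants with $\nu_1-\nu_2=\pi^a_3$. By Proposition~\ref{p:slopes}, $R$ is a generalised Loewner matrix. If all $T^a$ are equal, \eqref{it:a} follows from Lemma~\ref{l:collide} with $\lambda=\nu$, $z=0$ and $\kappa=1$.

Otherwise, by (B), $\pi^c\ne0$ for some $c$. We normalise $T^c=\mathrm{id}$ and put $\lambda_i=\Psi_i^{cc}-\frac13\tr\Psi^{cc}$. By (B), each vector $((T_i^a)^2)_i$ is a positive multiple of $(\ell_i(z_a))_i$ for a unique $z_a$. For $z_a\ne z_b$, again by (B), there are numbers $\kappa_{ab},\kappa_{ba}$ such that
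\[
\Psi_i^{ab}=\rho_i(z_a)\rho_i(z_b)\,\frac{\ell_i(z_a)\kappa_{ab}-\ell_i(z_b)\kappa_{ba}}{z_a-z_b}.
\]
Substituting in \eqref{eq:pair} we find $\pi^a_3=(\lambda_1-\lambda_2)\ell_3(z_a)\kappa_{ab}$. Together with (A), this shows that $\kappa_{ab}$ depends only on $z_a$. Choose a polynomial with $\kappa(z_a)=\kappa_{ab}$. Since $\lambda_1\rho_1^2-\lambda_2\rho_2^2=(\lambda_1-\lambda_2)\ell_3$, Lemma~\ref{l:collide} applies and gives \eqref{it:a}. In both cases $\lambda_1=\lambda_2$ if the part is coupled, which completes \eqref{it:b}.

\emph{Semidefiniteness.} Write $\Psi_3=\Psi_3^0+C$, where $\Psi_3^0$ consists of the blocks within the parts. Let $\mathcal N$ be the space of matrices $\omega$ whose diagonal blocks $\omega_{II}$ lie in the spaces given by Lemma~\ref{l:kernel}. Any matrices of rank at most $2$ are the diagonal blocks of one matrix of rank at most $2$, so every matrix is congruent to such a matrix modulo $\mathcal N$. By Lemma~\ref{l:diag}, it suffices to show that $\mathcal N$ lies in the kernel of $k_3$, and likewise for $k_1$ and $k_2$. For $C=0$ this is Lemma~\ref{l:kernel}(i), as $k_i(\omega)=\sum_Ik_i(\omega_{II})$. We examine the effect of $C$.

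In \eqref{eq:k}, the vectors $U,V,B$ do not involve $C$. For coupled parts $I,J$, the entries of $U-V$ sum to zero over $I$, and each of the three products in $\sigma$ has the same sum $\tr(\Psi_1^{II}\omega_{IJ}\Psi_1^{JJ}\omega_{JI})$ over $r\in I$, $s\in J$. So only the last term of \eqref{eq:k} depends on $C$. For $\omega\in\mathcal N$ we have $B=\Psi_3^0(U+V)$, and $C(U+V)=0$ by Lemma~\ref{l:kernel}(iii). Hence $\Psi_3^{-1}B=(\Psi_3^0)^{-1}B$, and $\omega$ stays in the kernel.

The form $k_1$ is built from $(\Psi_2,\Psi_3,\Psi_1)$. The vector $v=\dg(\omega C)$ is supported on the coupled parts, where $\Psi_1=\Psi_2$. The matrix $C$ adds $v$ to $V$ and $\Psi_1v$ to $B$, so it does not change $D$. Since $(\omega C)_{rs}=v_r$ for $r,s$ in the same part, it adds
\[
\<v,B\>+\tfrac12\<v,\Psi_1v\>-\<U,\Psi_1v\>
\]
to $\frac12\sigma$. It adds the opposite quantity to the other terms of \eqref{eq:theta}. So $k_1$ does not depend on $C$. The same holds for $k_2$, by transposing $\omega$. This proves \eqref{it:c}.
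\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
The matrices $\omega_i$ and $W_\alpha+W_\alpha^t$ depend linearly on $x\wedge y$. So in both theorems, $K$ is the restriction of a positive semidefinite quadratic form on $\Lambda^2\g$ to the decomposable bivectors. Two quadratic forms which agree on these differ by a $4$-form.
\end{proof}

\end{document}
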